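# Quot schemes of points on simple surface singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This section places the problem in context and outlines the paper.

### 1.1. Problem setting and earlier work

For a coherent sheaf $\mathcal F$ on a quasi-projective complex surface, let $\mathrm{Quot}^m(\mathcal F)$ parametrize its quotients of length $m$, and put
$$Z_{\mathcal F}(q)=\sum_{m\ge0}\chi(\mathrm{Quot}^m(\mathcal F))\,q^m .$$
For $\mathcal F=\mathcal O$ these spaces are the Hilbert schemes of points.

Let $\Gamma<\mathrm{SL}(2,\mathbb C)$ be finite and nontrivial. The main theorem of Gyenge's thesis [Gy], obtained with Némethi and Szendrői [GNS], writes $Z_{\mathcal O}$ on $\mathbb C^2/\Gamma$, in types $A$ and $D$, in terms of a theta function at a torsion point. In particular this series is modular. Type $A$ goes back to Dijkgraaf–Sułkowski [DS] and Toda [To], and Nakajima [N3] proved the conjectured formula in type $E$.

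Bertsch, Gyenge and Szendrői [BGS] extended the substitution of roots of unity to quiver varieties with any framing. This gives a closed formula when the framing is a sum of one-dimensional representations of $\Gamma$. For other framings one has Hausel's formula [Ha], a quotient of two sums over tuples of partitions whose terms have poles at the Euler characteristic specialization.

We give a closed formula for $Z_{\mathcal F}$ for **every reflexive sheaf, of any rank, on every surface with simple singularities**. Appell sums take the place of the theta function. In type $D$ the answer is also a Laurent coefficient of one infinite product. Finally we determine exactly when $Z_{\mathcal F}$ is modular.

### 1.2. The structure of the paper

- **Sections 2 and 3** fix notation and state the results.
- **Section 4** reduces the problem to the orbifold, adapting the collapsing-fibre method of [N3, BGS].
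- **Section 5** identifies the orbifold series with coordinates on the Steinberg section of a loop group. It combines the $Q$-system [KNT, Mo] with factorization dynamics [Wi]. In finite type such a link was anticipated in [FR]. The section and its relation to bundles on elliptic curves come from [Br, FM, MW].
- **Section 6** proves the closed formula, using Reineke's inversion [Re]. Earlier appearances of Appell functions in related problems are [Po, Ma].
- **Section 7** proves the product formula in type $D$.
- **Section 8** proves the modularity criterion. Its auxiliary completions follow ideas of Zwegers [Zw] and Manschot [Ma].

## 2. Preliminaries

We collect the known results that will be used, and the root combinatorics entering the formula.

### 2.1. Reflexive modules and quiver varieties

Write $e(x)=\exp(2\pi\mathrm ix)$, $q=e(\tau)$ for $\tau\in\mathbb H$, and $(q)_\infty=\prod_{m\geq1}(1-q^m)$. Let $\rho_i$, $i\in I=\{0,\dots,n\}$, be the irreducible representations of $\Gamma$, with $\rho_0$ trivial. Put $d_i=\dim\rho_i$ and $N=|\Gamma|$.

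The affine Cartan matrix $C$ defines a form $(\ ,\ )$ on $\mathbb Z^I$, whose elements we write as $\beta=\sum\beta^j\alpha_j$. Let $\delta=\sum d_j\alpha_j$, and let $\bar\beta$ be the image of $\beta$ in the finite root lattice $Q=\mathbb Z^I/\mathbb Z\delta$. The finite root system has Weyl group $W$, Coxeter number $h^\vee$ and fundamental weights $\omega_1,\dots,\omega_n$. Put $\omega_0=0$.

For $z\in\mathfrak t=Q\otimes\mathbb C$, let $u=e(z)\in T=\mathfrak t/Q$ and $u^\lambda=e((\lambda,z))$. Set
$$z_*=\frac{\omega_1+\dots+\omega_n}{h^\vee+1},\qquad u_*=e(z_*).$$

Let $R=\mathbb C[x,y]$, $M_i=(R\otimes\rho_i)^\Gamma$ and $M_w=\bigoplus M_i^{\oplus w_i}$ for $w\in\mathbb N^I$. The module $M_i$ has rank $d_i$. The completions of the $M_i$ at the singular point are exactly the indecomposable reflexive modules there [LW].

Let $\mathfrak M(v,w)$ be the smooth Nakajima quiver variety. If nonempty, it has dimension $2v\cdot w-(v,v)$ and no odd cohomology. With $\bar w=\sum w_i\omega_i$, the *orbifold series* is
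$$A_w(u,q)=\sum_v\chi(\mathfrak M(v,w))\,u^{\bar w-\bar v}q^{v^0}.$$
We write $A_i$ when $w$ is the $i$-th unit vector. We use four known facts.

**(K1)** If $d_i=1$, then by [N1] and tensoring with $\rho_i$,
$$A_i=q^{-(\omega_i,\omega_i)/2}(q)_\infty^{-n-1}\sum_{\lambda\in Q+\omega_i}u^\lambda q^{(\lambda,\lambda)/2}.$$

**(K2)** The numbers $\chi(\mathfrak M(v,w))$ are invariant under the affine Weyl group [N2]. Thus $A_i$ is $W$-invariant, and $A_i(uq^\mu,q)=u^{-d_i\mu}q^{-d_i(\mu,\mu)/2}A_i(u,q)$ for $\mu\in Q$.

**(K3)** For the finite diagram $I\setminus\{0\}$ and any framing $w'$, one has $\sum_{v'}\chi(\mathfrak M^{\rm fin}(v',w'))u_*^{\bar w'-v'}=1$ [N3, Theorem 2].

**(K4)** The cohomology of $\mathfrak M(v,w)$ is generated by Chern classes of the $n+1$ tautological bundles [MN].

For nonempty $\mathfrak M(v,w)$, both $(\bar v,\bar v)$ and the dimension are $O(1+v^0)$. Counting monomials in (K4) gives $\chi\le\exp O(\sqrt{1+v^0})$. Hence $A_w$ is holomorphic on $\mathbb H\times\mathfrak t$.

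### 2.2. Roots of positive defect

Suppose the type is $D$ or $E$, so the diagram is a tree. Write $I=I_+\sqcup I_-$, with $0\in I_+$ and every edge joining the two parts. Put $\iota_j=\pm1$ for $j\in I_\pm$. Let $c_\pm$ be the product of the simple reflections in $I_\pm$, and $c=c_+c_-$. Define linear forms and constants by
$$\partial\alpha_j=\iota_jd_j,\qquad \mathrm{ht}\,\alpha_j=d_j,\qquad\kappa=4/N,\qquad H=\tfrac14\textstyle\sum\iota_jd_j\bar\alpha_j .$$
Then $\partial\beta=(\bar\beta,H)$ and $(H,H)=1/\kappa$. Also $\partial\circ c_\pm=-\partial$ and $\mathrm{ht}\circ c_\pm=\mathrm{ht}\mp2\partial$.

Let $\mathcal R$ be the set of real roots with *defect* $\partial\beta>0$. For these put
$$s(\beta)=\frac{\mathrm{ht}\,\beta}{4\,\partial\beta},\qquad p(\beta)=\frac\kappa2\,\partial\beta\,s(\beta)^2 .$$
We call $s$ the slope. It satisfies $s(c\beta)=s(\beta)+1$.

The elements of $\mathcal R$ with $0<s\le1$ are the positive roots made negative by $c^{-1}$. They are $\beta_i=\alpha_i$ for $i\in I_+$, of slope $\frac14$, and $\beta_i=c_+\alpha_i$ for $i\in I_-$, of slope $\frac34$. So $\mathcal R$ is the disjoint union of the orbits $\mathcal R_i=c^{\mathbb Z}\beta_i$, and $\partial=d_i$ on $\mathcal R_i$. For $\beta\in\mathcal R_i$ put $\omega(\beta)=\omega_i$.

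Define
$$\langle\beta,\gamma\rangle=\sum_j\beta^j\gamma^j-\sum_{i\in I_+,\ j\text{ adjacent to }i}\beta^i\gamma^j,\qquad\varepsilon(\beta,\gamma)=(-1)^{\langle\beta,\gamma\rangle}.$$
Direct substitution gives $\langle c_\pm\beta,c_\pm\gamma\rangle=\langle\gamma,\beta\rangle$.

Finally, define $a_j$ by $a_0=0$ and $(Ca)_j=d_j/N-\delta_{j0}$. In type $D_n$, with the standard numbering,
$$a_1=\tfrac12,\qquad a_j=\tfrac j2-\tfrac{(j-1)^2}N\quad(2\le j\le n-2),\qquad a_{n-1}=a_n=\tfrac n8.$$
In type $E$ the numbers $Na_j$, with $d_j$ as subscript, are
$$\begin{aligned}
E_6&:\ 0_1,16_1,16_1,23_2,31_2,31_2,44_3,\\
E_7&:\ 0_1,36_1,47_2,68_2,71_2,92_3,104_3,134_4,\\
E_8&:\ 0_1,119_2,191_2,236_3,284_3,350_4,380_4,460_5,565_6 .
\end{aligned}\tag{2.1}$$
In particular $a_j=(\omega_j,\omega_j)/2$ when $d_j=1$.

## 3. The main results and their corollaries

We state the local formulas first, and then their consequences for surfaces.

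### 3.1. The main results

In type $D$ or $E$, fix $i\in I$ and let $d=d_i$. Consider the linear form
$$x(\gamma)=\mathrm{ht}(\gamma)/N-\kappa\,s(\beta_i)\,\partial\gamma.$$
A *chain* is a sequence $0=\gamma_0,\gamma_1,\dots,\gamma_d=\beta_i$ such that

- $\gamma_1,\dots,\gamma_d$ lie in $\mathcal R$;
- each $b_l=\gamma_l-\gamma_{l-1}$ is a real root of defect one;
- $0<x(\gamma_l)\le1$ for $0<l<d$.

Since $x(\delta)=1$, there are finitely many chains. Put
$$\Delta(k,x)=\frac1{q^k-1}\quad(k\ne0),\qquad\Delta(0,x)=x-\frac12 .$$

**Theorem 3.1.** *For every $\Gamma$ and every $w$,*
$$Z_{M_w}(q)=\prod_{i\in I}A_i(u_*,q)^{w_i}.$$
*In type $A$ all $A_i$ are given by (K1). In types $D$ and $E$, for every $i$,*
$$\begin{aligned}
A_i(u,q)={}&\frac{q^{-a_i}}{d\,(q)_\infty^{d(n+1)}}\sum_{\rm chains}\ \prod_{l=2}^d\varepsilon(b_l,\gamma_{l-1})\ q^{\,p(\beta_i)-\sum_lp(b_l)}\\
&\times\sum_{\lambda_l\in Q+\omega(b_l)}u^{\sum_l\lambda_l}\,q^{\sum_l(\lambda_l,\lambda_l)/2}\prod_{l=1}^{d-1}\Delta\big(k_{l+1}-k_l,\,x(\gamma_l)\big),
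\end{aligned}\tag{3.1}$$
*where $k_l=s(b_l)+(\lambda_l,H)$. The differences $k_{l+1}-k_l$ are integers.*

For $M_0=\mathcal O$ this is the formula of [Gy, GNS, N3].

In type $D_n$, let $\mathbf e_1,\dots,\mathbf e_n$ be the usual orthonormal basis of $\mathfrak t$, and put $u_b=u^{\mathbf e_b}$. Let
$$\theta(y;q)=\prod_{m\ge0}(1+yq^m)(1+y^{-1}q^{m+1}).$$

**Theorem 3.2.** *In type $D_n$, for $2\le i\le n-2$,*
$$A_i(u,q)=[y^i]\ \frac{\prod_{b=1}^n\theta(yu_b;q)\,\theta(y/u_b;q)}{\theta(-y^2;q)},\qquad
Z_{M_i}(q)=[y^i]\ \frac{\theta(y^{2n-1};q^{2n-1})\,\theta(y;q)}{\theta(-y^2;q)} .$$
*The Laurent coefficients are taken on $|q|^{1/2}<|y|<1$.*

For example, $Z_{M_2}=1+4q+10q^2+\cdots$ in type $D_4$.

### 3.2. Surfaces and S-duality

Let $\mathcal F$ be reflexive of rank $r$ on a quasi-projective surface with simple singularities and smooth locus $S^\circ$. At a singular point $P$, the completed stalk of $\mathcal F$ is the completion of some $M_{w(P)}$.

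**Corollary 3.3.** $Z_{\mathcal F}(q)=(q)_\infty^{-r\chi(S^\circ)}\prod_PZ_{M_{w(P)}}(q)$.

*Proof.* Stratify by support, as is done for Hilbert schemes in [Gy]. The punctual Quot schemes depend only on the completed stalk. By torus localization, their series is $(q)_\infty^{-r}$ at a smooth point and $Z_{M_{w(P)}}$ at $P$. ∎

Call a series *modular* if some rational power of $q$ times it is a meromorphic modular form of some weight in $\frac12\mathbb Z$, for a finite index subgroup of $\mathrm{SL}(2,\mathbb Z)$, with a multiplier of finite order.

**Theorem 3.4.** *The series $Z_{\mathcal F}$ is modular if and only if, at every singular point, the completed stalk of $\mathcal F$ is a direct sum of modules of rank one.*

## 4. From the orbifold to the singular surface

This section proves the substitution formula for Quot schemes.

**Proposition 4.1.** $Z_{M_w}(q)=A_w(u_*,q)$.

*Proof.* Let $P=R\otimes\bigoplus\rho_j^{\oplus w_j}$. Let $\mathrm{Quot}^v(P)$ parametrize invariant submodules $F$ with $P/F\cong\bigoplus\rho_j^{\oplus v^j}$, and put $\mathrm{wt}\,F=\bar w-\bar v$.

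Points of $\mathfrak M(v,w)$ are classes of triples $(B,a,b)$ satisfying the moment map equation, with the image of $a$ generating the space $V$. The locus $b=0$ is $\mathrm{Quot}^v(P)$. At a fixed point of $(B,a,b)\mapsto(tB,a,t^2b)$, the space $V$ is graded in degrees $\ge0$, while $b$ can be nonzero only in degree $-2$. Hence $\chi(\mathrm{Quot}^v(P))=\chi(\mathfrak M(v,w))$.

Fix $M'\subset M_w$ of finite colength. The $F$ with $F^\Gamma=M'$ are those lying between $F_-=RM'$ and the sum $F_+$ of all of them. They have finite colength because $\Gamma$ acts freely off the origin. The quotient $K=F_+/F_-$ has no invariants, so it is a module over the preprojective algebra of the finite diagram. The simple modules are $S_j=\rho_j$, $j\ne0$, supported at the origin.

By maximality $\mathrm{Hom}(S_j,P/F_+)=0$. Since $P$ has depth two, it follows that $\mathrm{Ext}^1(S_j,F_+)=0$. Since $F_-$ is generated by invariants, duality gives $\mathrm{Ext}^2(S_j,F_-)=\mathrm{Hom}(F_-,S_j)^*=0$. Therefore
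$$\mathrm{Ext}^1(S_j,K)=0,\qquad\mathrm{Hom}(S_j,K)\cong\mathrm{Ext}^1(S_j,F_-).$$
The Koszul resolution gives $\sum_k(-1)^k\dim\mathrm{Ext}^k(S_j,F)=(\mathrm{wt}\,F,\bar\alpha_j)$. So $K$ is injective, and its socle multiplicities $w'$ satisfy $\bar w'=-\mathrm{wt}\,F_-$.

The submodules of $K$ of dimension $v'$ form a variety homeomorphic to the Lagrangian core of $\mathfrak M^{\rm fin}(v',w')$ [ST], which has Euler characteristic $\chi(\mathfrak M^{\rm fin}(v',w'))$. The corresponding $F$ have weight $v'-\bar w'$. By the complex conjugate of (K3), the Euler integral of $u_*^{\mathrm{wt}F}$ over each fibre of $F\mapsto F^\Gamma$ is $1$. ∎

## 5. The orbifold series and the Steinberg section

We show that the $A_i$ are coordinates on a family of bundles over an elliptic curve.

### 5.1. The Q-system

Put $x_j=q^{\delta_{j0}}u^{-\bar\alpha_j}$, so that $A_w=u^{\bar w}\sum\chi(\mathfrak M(v,w))x^v$.

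**Lemma 5.1.** *Near $x=0$ there are holomorphic functions $g_{j,k}(x)$, $k\ge1$, with $|g_{j,k}-1|\le2^{-k}$, such that $Q_{j,k}=\prod_mg_{j,m}^{-\min(k,m)}$ satisfy*
$$1-g_{j,k}=x_j^k\prod_lQ_{l,k}^{-C_{jl}},\qquad A_w=u^{\bar w}\prod_jQ_{j,1}^{w_j}.\tag{5.1}$$

In particular $A_w=\prod A_j^{w_j}$. Together with Proposition 4.1, this proves the first assertion of Theorem 3.1.

*Proof.* On the index set $I\times\mathbb Z_{>0}$ put $B_{(j,k),(l,m)}=C_{jl}\min(k,m)$, and let
$$F(y)=\sum_{\mathbf m}\mathsf q^{\mathbf m\cdot B\mathbf m/2}\prod_a\frac{y_a^{m_a}}{(1-\mathsf q)\cdots(1-\mathsf q^{m_a})}.$$
Hausel's formula [Ha, Theorem 1] says that
$$\sum_{v,l}b_{2l}(\mathfrak M(v,w))\,\mathsf q^{\,l-\dim\mathfrak M(v,w)/2}x^v=\frac{F(y_{j,k}=\mathsf q^{-w_j}x_j^k)}{F(y_{j,k}=x_j^k)} .$$

Let $\sigma_a$ multiply $y_a$ by $\mathsf q$, and put $G_a=\sigma_aF/F$. Shifting $m_a$ gives
$$1-G_a=\mathsf q^{B_{aa}/2}y_a\,\Big(\prod_b\sigma_b^{B_{ab}}F\Big)\Big/F.$$
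Any ratio $(\prod\sigma_b^{n_b}F)/F$ is a product of shifts of the $G_b^{\pm1}$. By induction on the degree in $y$, all these series have coefficients in $\mathbb Z[\mathsf q^{\pm1}]$. Setting $\mathsf q=1$ and $y_{j,k}=x_j^k$ gives (5.1) formally, with $g_a=G_a|_{\mathsf q=1}$.

Regard $(\log g_{j,k})$ as a vector in $\ell^1$. If its norm is at most $1$, the right side of the first equation of (5.1) is bounded by $(\exp(2)|x_j|)^k$. The implicit function theorem in $\ell^1$ now gives convergence and the stated bound. ∎

### 5.2. Factorization

From here on the type is $D$ or $E$. Let $G$ be the simply connected group with maximal torus $T$. A *loop* is a holomorphic map $\mathbb C/\mathbb Z\to G$, with variable $\zeta$. Let $(S\psi)(\zeta)=\psi(\zeta-\tau)$.

For each real root $\beta$ choose $E_\beta$, equal to $e(\beta^0\zeta)$ times a root vector of weight $\bar\beta$, so that
$$[E_\beta,E_{-\beta}]=-\bar\beta,\qquad[E_\beta,E_\gamma]=\varepsilon(\beta,\gamma)E_{\beta+\gamma}\quad\text{if }(\beta,\gamma)=-1 .$$
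To do so, take the basis of [Ka, §7.8] and change signs by a quadratic function on $\mathbb Z^I/2\mathbb Z^I$. This is possible because the two cocycles differ by an alternating form modulo $2$.

The elements $e_j=E_{\alpha_j}$ and $f_j=-E_{-\alpha_j}$ define homomorphisms $\varphi_j$ from $\mathrm{SL}_2$ to the loop group. Put $h_j(\mu)=\varphi_j(\mathrm{diag}(\mu,\mu^{-1}))$.

**Proposition 5.2.** *Order $I$ in any way. Let $m_j\in\mathrm{SL}_2$ have lower right entry $0$ and upper left entry $A_j(u,q)/\mu_j$, where $\mu_j\in\mathbb C^*$. If all $|x_j|$ are small, then $\prod\varphi_j(m_j)\prod h_j(\mu_j)\,S$ is conjugate to $uS$ by a loop.*

*Proof.* Consider elements
$$\prod_j\exp(b^-_jf_j)\exp(b^+_je_j)\cdot h,\qquad h\in TS.$$
Here $e_j$ commutes with $f_l$ for $j\ne l$. Moving torus elements to the right does not change the products $b_j^-b_j^+$. Say that the element is at *stage $k$* if
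$$b_j^-b_j^+=g_{j,k}-1,\qquad h=uS\prod h_j(Q_{j,k+1}/Q_{j,k}),$$
where $g_{j,0}=0$ and $Q_{j,0}=1$. The given element is at stage $0$.

At stage $k$, conjugate by $\prod\exp(b_j^+h^{-\alpha_j}e_j)$. This puts each $e_j$-factor to the left of its $f_j$-factor. Since $(uS)^{-\alpha_j}=x_j$, equation (5.1) shows that the product of their coefficients becomes $g_{j,k+1}-1$. In $\mathrm{SL}_2$, with $g=1+ab$, we have
$$\exp(be)\exp(af)=\exp(ag^{-1}f)\exp(bg\,e)\,\mathrm{diag}(g,g^{-1}).$$
Since $g_{j,k+1}=Q_{j,k}Q_{j,k+2}/Q_{j,k+1}^2$, the result is at stage $k+1$.

Each step multiplies $b_j^-$ by a fixed monomial in the $g_{l,k+1}$. So the $b_j^-$ have nonzero limits, $b_j^+=O(2^{-k})$, and the product of the conjugating loops converges locally uniformly. The limit element is $\prod\exp(b_j^-f_j)\,uS$.

Conjugating this by the inverse of $\prod\exp(b_j^-f_j)$ replaces $b_j^-$ by $x_jb_j^-$. Iteration converges again, and the limit is $uS$. ∎

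### 5.3. Bundles

Let $\dot s_j=\varphi_j\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and define $\dot c_\pm$ and $\dot c$ accordingly. Checking $(\beta,\alpha_j)=0,\pm1,\pm2$ gives
$$\mathrm{Ad}(\dot s_j)E_\beta=(-\varepsilon(\alpha_j,\beta))^{(\beta,\alpha_j)}E_{s_j\beta}.$$
Write $|\beta|=\sum\beta^j$. Using $\langle\beta,\beta\rangle=1$, the resulting signs for $\dot c_+$ and $\dot c_-$ are $(-1)^{|\beta|+1}$ and $(-1)^{|c_-\beta|+1}$. Thus $\mathrm{Ad}(\dot c)E_\beta=E_{c\beta}$, and $\mathrm{Ad}(\dot c_+)e_j=E_{\beta_j}$ for $j\in I_-$.

Grade $\mathfrak g=\bigoplus\mathfrak g_k$ by $\mathrm{ad}\,H$. Let $L$ and $U$ be the connected subgroups with Lie algebras $\mathfrak g_0$ and $\mathfrak g_{>0}$. Define $\xi\in\mathfrak t$ by $\mathrm{ht}(\beta)/N=\beta^0+(\bar\beta,\xi)$. For $\beta\in\mathcal R$ and $t\in\mathbb C^I$ put
$$J=\dot c\,e(-\tau(\xi+\kappa H/2))\,S,\qquad Y_\beta=q^{-p(\beta)}E_\beta,$$
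$$\mathrm{St}(t)=\exp\Big(\sum_{j\in I_+}t_jY_{\beta_j}\Big)\exp\Big(\sum_{j\in I_-}t_jY_{\beta_j}\Big).$$
Then $\mathrm{Ad}(J)H=H$ and $\mathrm{Ad}(J)Y_\beta=Y_{c\beta}$.

An operator $gS$ defines a bundle on $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, whose sections are the solutions of $\psi=gS\psi$. Let $P_z$ come from $uS$, let $P(t)$ come from $\mathrm{St}(t)J$, and let the $L$-bundle $P_L$ come from $J$.

Write $t\sim t'$ if $t'_j=\mu^{d_j}t_j$ for some $\mu\ne0$. Conjugation by $e(\mathbb CH)$ shows that then $P(t)\cong P(t')$. Write $P\approx P'$ if the vector bundles associated with each fundamental representation are isomorphic. Put $t(z)=(q^{a_j}A_j(u,q))_{j\in I}$.

**Proposition 5.3.** *For $\tau$ outside a discrete set and almost every $z$, one has $P(t)\approx P_z$ if and only if $t\sim t(z)$.*

*Proof.* Let $p_j=p(\beta_j)=(5-4\iota_j)d_j/8N$. Then $\mathrm{St}(t)\dot c=\prod\exp(t_jq^{-p_j}e_j)\dot s_j$, with $I_+$ first. Pairing with each $\bar\alpha_l$ shows that $-(\xi+\kappa H/2)=\sum(p_j-a_j)\bar\alpha_j$. So Proposition 5.2 gives $P(t(z))\cong P_z$ on a nonempty open subset of $\mathbb H\times\mathfrak t$.

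Fix a fundamental representation. By Grauert's theorem and Cartan's Theorem A, there is a homomorphism between the two families of vector bundles, over all of $\mathbb H\times\mathfrak t$, that is an isomorphism on some fibre. Its determinant is a nonzero holomorphic function of $(\tau,z)$. So for $\tau$ outside a discrete set, $P(t(z))\approx P_z$ off a proper analytic subset of $\mathfrak t$. By (K2), this holds on a Zariski open subset $\Omega$ of $\mathfrak t/(Q+\tau Q)$.

The vector bundles determine $z$ up to finitely many choices, since the line bundle with parameter $(\omega_j,z)$ is a summand of the $j$-th one. Hence $z\mapsto[t(z)]\in\mathbb P(d_0,\dots,d_n)$ is dominant. The image of $\Omega$ therefore contains the complement of a proper subvariety $\Sigma$.

Suppose $P(t)\approx P_z$. Then $t\neq0$, since the vector bundles of $P(0)$ have summands of nonzero degree (see §6.3). The pair $([t],z)$ lies in the analytic set where each of the above line bundles maps nontrivially to the corresponding vector bundle of $P(t)$. It is isolated in its fibre over $[t]$. Since $\dim\Sigma<n$, the case $[t]\in\Sigma$ occurs only for a null set of $z$.

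Otherwise $t\sim t(z')$ with $P_{z'}\approx P_z$. For almost every $z$, the map $\lambda\mapsto(\lambda,z)\in E$ is injective on the weight lattice. Then $z'$ is obtained from $z$ by an endomorphism of that lattice which fixes the fundamental characters, that is, by an element of $W$. By (K2), $t(z')\sim t(z)$. ∎

## 6. Types D and E: the closed formula

We construct $P_z$ from $P(0)$ by a modification at one point, and compute the coordinates $t$ of the result. Fix $\tau$ as in Proposition 5.3.

### 6.1. Reading off the coordinates

Fix a closed horizontal annulus of height $\operatorname{Im}\tau$ in $\mathbb C/\mathbb Z$. A *cocycle* is a holomorphic $U$-valued function $g$ near its upper boundary circle. The operator $gJ$ glues a bundle on $E$. Two cocycles are *equivalent* if $g'J=fgJf^{-1}$ for a holomorphic $U$-valued $f$ near the annulus.

Let $V$ be the span of $H$ and the $Y_\beta$. Fix $i$, and let $\Pi$ project $V$ onto the span of the $Y_\gamma$ with $x(\gamma)>0$, that is, with slope greater than $s(\beta_i)$.

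**Lemma 6.1.** *Every cocycle $g$ is equivalent to $\mathrm{St}(t)$ for a unique $t$. With $D_k=\mathrm{Ad}(J^kgJ^{-k})-1$, defined on Fourier coefficients,*
$$-d_it_i=[Y_{\beta_i}]\sum_{m\ge1}\ \sum_{k_1,\dots,k_m\in\mathbb Z}D_{k_m}(1_{k_m<k_{m-1}}-\Pi)D_{k_{m-1}}\cdots(1_{k_2<k_1}-\Pi)D_{k_1}H .\tag{6.1}$$
*The right side is continuous in the $\ell^1$ norm of the Fourier coefficients of $\mathrm{Ad}\,g$ on the circle.*

*Proof. Existence.* Let $a=\sum a_\beta Y_\beta$ be $\mathfrak g_k$-valued and holomorphic near the circle. Put $t_j=\sum_{\beta\in\mathcal R_j}a_\beta$, and
$$\phi_\beta=\sum_{l\ge0}a_{c^{-l}\beta}\quad(s(\beta)<0),\qquad\phi_\beta=-\sum_{l\ge1}a_{c^l\beta}\quad(s(\beta)>0).$$
The Cauchy bounds for $a_\beta$ contain the Gaussian factor $|q|^{p(\beta)}$. So each tail is at most a constant times the bound for its first term. Thus $\phi=\sum\phi_\beta Y_\beta$ converges near the annulus, and $a=\phi-\mathrm{Ad}(J)\phi+\sum t_jY_{\beta_j}$. Applying this for $k=1,2,\dots$ brings $g$ to the form $\mathrm{St}(t)$.

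*Convergence.* Expand (6.1) over paths $0=\gamma_0,\dots,\gamma_m=\beta_i$, where $m\le d_i$. In the basis $E_\beta$, a term is a product of matrix entries of $D_0$ and of $q$ to the power
$$\kappa\sum_l\partial(\gamma_l-\gamma_{l-1})\big(k_l^2/2-k_ls(\beta_i)\big)+\sum_{l<m}(k_{l+1}-k_l)\,x(\gamma_l).\tag{6.2}$$
The factors $1_{k_{l+1}<k_l}-\Pi$ force every summand of the second sum to be nonnegative. The Fourier indices of the matrix entries add up to $O(1+\sum|k_l|)$. For fixed $k_l$, they determine the path up to boundedly many choices. The first sum in (6.2) therefore gives absolute convergence and continuity.

*Evaluation.* Let $gJ=f\,\mathrm{St}(t)Jf^{-1}$. By continuity we may assume that $\log f$ has finitely many Fourier modes. For large $K$, the product $\mathbf g=\prod_{k=-K}^KJ^kgJ^{-k}$ telescopes to $g_<g_=g_>$. The three factors involve only slopes less than, equal to and greater than $s(\beta_i)$, and $g_=$ is one of the two factors of $\mathrm{St}(t)$.

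Put $D=\mathrm{Ad}\,\mathbf g-1$ and $v=\mathrm{Ad}(g_>^{-1})H$. Then $\Pi v=v-H$ and $\Pi\,\mathrm{Ad}(\mathbf g)v=0$, so $v=\sum_l(-\Pi D)^lH$. Also
$$[Y_{\beta_i}]Dv=[Y_{\beta_i}]\mathrm{Ad}(g_<g_=)H=-d_it_i.$$
Expanding $D$ in the $D_k$ gives (6.1) restricted to $|k_l|\le K$. Let $K\to\infty$. Uniqueness of $t$ follows from (6.1). ∎

### 6.2. Cocycles with a simple pole

Let $X\in\mathfrak g_1$ be $L$-conjugate to a root vector, and let $\zeta_0\in\mathbb C$. Centre the annulus at $\zeta_0$. Write formally
$$\Xi=X\sum_{m\in\mathbb Z}e(m(\zeta-\zeta_0))=\sum_{\partial\beta=1}y(\beta)Y_\beta .$$
Let $\Xi_+$ and $\Xi_-$ be the parts with $m\ge0$ and $m<0$. Then $g_\Xi=\exp(\Xi_+)\,J\exp(\Xi_-)J^{-1}$ is a cocycle.

**Lemma 6.2.** *The coordinates of $g_\Xi$ are, with $d=d_i$,*
$$t_i=\frac1d\sum_{\rm chains}\ \prod_{l\ge2}\varepsilon(b_l,\gamma_{l-1})\,q^{p(\beta_i)-\sum p(b_l)}\sum_{k\in\mathbb Z^d}\ \prod_ly(c^{-k_l}b_l)\prod_{l<d}\Delta(k_{l+1}-k_l,x(\gamma_l)).\tag{6.3}$$

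*Proof.* Since $(\mathrm{ad}X)^2\mathfrak g\subset\mathbb CX\subset\mathfrak g_1$, we have $(\mathrm{ad}X)^2=0$ on $\mathfrak g_{\ge0}$. Expanding $\mathrm{ad}[X,[X,\xi']]=0$ then gives
$$\mathrm{ad}X\,(\mathrm{ad}\,\xi'+\mu)\,\mathrm{ad}X=0\ \text{ on }\mathfrak g_{\ge0}\qquad(\xi'\in\mathfrak t,\ \mu\in\mathbb C).\tag{6.4}$$

Let $\Xi^M$ be the truncation of $\Xi$ to $|m|\le M$. The corresponding cocycle converges to $g_\Xi$ and is equivalent to $\exp\Xi^M$. So $-d_it_i$ is the limit of (6.1) with $D_0=\mathrm{ad}\,\Xi^M$. Only products of $d$ factors occur.

Let $\Pi_k$ project onto the $Y_\gamma$ with $(c^{-k}\gamma)^0\ge0$. The operator $\Pi_0$ is a projection onto Fourier modes, so it commutes with $\mathrm{ad}X$. Hence $D_k\Pi_kD_k=0$. Whenever $k_{l+1}=k_l=k$, we may therefore replace $-\Pi$ by $\Pi_k-\Pi$, which has rank $O(1+|k|)$. After this replacement, (6.2) and dominated convergence allow us to put $M=\infty$.

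Fix the $k_l$ and the finite roots $\bar\gamma_l$, and choose the lifts with $0<x(\gamma_l)\le1$. Replacing $\gamma_l$ by $\gamma_l+m\delta$ multiplies the product of matrix entries by $q^{(k_{l+1}-k_l)m}$. If $k=k_{l+1}-k_l\ne0$, the sum over $m$ gives
$$\sum_m(1_{k<0}-1_{m\ge0})q^{km}=\frac1{q^k-1}.$$
If $k_{l+1}=k_l$, it gives the integer $(c^{-k_l}\gamma_l)^0$. This differs from $x(\gamma_l)-\frac12$ by an affine function of $\bar\gamma_l$. By (6.4), the difference disappears on summing over $\bar\gamma_l$.

Finally, use $[Y_{b_1},H]=-Y_{b_1}$ and $[Y_b,Y_\gamma]=\varepsilon(b,\gamma)q^{p(b+\gamma)-p(b)-p(\gamma)}Y_{b+\gamma}$. ∎

### 6.3. Identification of the bundle

Put $\varpi=1-e(\zeta-\zeta_0)$. Then $X/\varpi$ equals $\Xi_+$ above $\zeta_0$ and $-\Xi_-$ below it. So the bundle glued by $g_\Xi J$ is the modification of $P(0)$ at $\zeta_0$ by the point $\exp(-X/\varpi)$ of the affine Grassmannian.

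Complete $X$ to an $\mathfrak{sl}_2$-triple $(X,h,X^-)$ with $X^-\in\mathfrak g_{-1}$. A matrix computation gives
$$\exp(-X/\varpi)\in\exp(-\varpi X^-)\,\varpi^{-h}\,G(\mathbb C[[\varpi]]).$$
Hence the bundle reduces to the parabolic subgroup with Lie algebra $\mathfrak g_{\le0}$. Its Levi quotient $P_L(\Xi)$ is the Hecke modification of $P_L$ by $\varpi^{-h}$.

For $b\in\mathbb C$, let $K_b$ be $e(b\xi/\kappa)$ composed with the translation $\zeta\mapsto\zeta+b/\kappa$. It multiplies $Y_\beta$ by $e(b\,\partial\beta\,s(\beta))$, and $K_b^{-1}JK_b=e(-bH)J$. The series $\Xi_b=\mathrm{Ad}(K_b)\Xi$ is again of the form considered in §6.2. Degree zero $T$-bundles are translation invariant, so
$$P_L(\Xi)\cong P_z\ \Longrightarrow\ P_L(\Xi_b)\cong P_{z-bH}.\tag{6.5}$$

**Lemma 6.3.** *For almost every $z$ there is a $\Xi$ with $P_L(\Xi)\cong P_z$.*

*Proof.* On the root space of a real or imaginary root $\beta$ of defect zero, $\mathrm{Ad}\,J$ is $q^{-\mathrm{ht}\beta/N}\mathrm{Ad}\,\dot c$. Such roots have finite $c$-orbits and $\mathrm{ht}\,\beta\ne0$. So $H^0(\mathrm{ad}P_L)$ is the fixed space of $c$ in $\mathfrak t$. This is $\mathbb CH$, because $\ker(1-c)=\mathbb C\delta$ on $\mathbb C^I$, and so the invariant linear forms are the multiples of $\partial$.

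Consequently the centre of $L$ is one-dimensional and $\pi_1(L)\cong\mathbb Z$. By Serre duality $H^1(\mathrm{ad}P_L)$ comes from the centre. So the twists of $P_L$ by $e(\mathbb CH)$ fill an open part of the stack of $L$-bundles. For generic $z$ we have $H^1(\mathrm{ad}P_z)=\mathfrak t$, so the generic $P_z$ also fill an open part.

From $\mathrm{ht}\circ c=\mathrm{ht}+4\partial$ we get
$$\dot c(\zeta)=e(\zeta(\kappa H-\xi))\,\dot c(0)\,e(\zeta\xi).\tag{6.6}$$
Thus a character $\chi$ of $L$ has degree $-\kappa\chi(H)$ on $P_L$. Fix a root $\alpha$ of $\mathfrak g_1$. It is a minuscule coweight of $L$. A modification of type $-\alpha$ adds $\chi(H)/(H,H)=\kappa\chi(H)$ to the degree, so the result has degree zero.

The stack of $L$-bundles of a given degree is smooth and connected. The Hecke correspondence is smooth and surjective, with connected fibres, over both components involved, so it is irreducible. The preimages of the two open parts therefore meet densely. So the generic $P_z$ is a modification of a twist of $P_L$. Conjugating by a suitable $K_b$ removes the twist. ∎

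*Proof of (3.1).* Take $z$ and $\Xi$ as in Lemma 6.3, and let $\mathbf t(b)$ be the coordinates of $g_{\Xi_b}$. By (6.3) they are entire in $b$. By (6.5), the adjoint bundle of $P(\mathbf t(b))$ is filtered by line bundles of degree zero. This fails for $P(0)$, so $\mathbf t(b)\ne0$ for every $b$.

If no root is trivial on $P_{z-bH}$, then $H^1$ of the nilradical vanishes and $P(\mathbf t(b))\cong P_{z-bH}$. By Proposition 5.3, Fubini's theorem and analytic continuation, for almost every $z$ there is a meromorphic function $\mu$ with
$$\mathbf t_j(b)=\mu(b)^{d_j}\,t_j(z-bH)\qquad(j\in I).\tag{6.7}$$
Since $\mathbf t(b)$ never vanishes, $1/\mu$ is entire.

For $d_j=1$, formula (6.3) reads $\mathbf t_j(b)=\sum_{\beta\in\mathcal R_j}y(\beta)e(bs(\beta))$. For sufficiently divisible $\ell$, we have $y(c^\ell\beta)=\mathrm{const}\cdot q^{\kappa\ell s(\beta)}y(\beta)$. So $b\mapsto b+\kappa\ell\tau$ multiplies $\mathbf t_0(b)$ by $\mathrm{const}\cdot e(-\ell b)$. By (K2), the same holds for $t_0(z-bH)$. Under $b\mapsto b+1$ both are multiplied by constants.

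An entire function with constant multipliers for a lattice is an exponential. Hence $\mu(b)=\mu(0)e(\nu b)$ for some $\nu$. Comparing Fourier coefficients in (6.7) for $d_j=1$, and using (K1), we obtain
$$y(\beta)=\frac{\mu(0)}{(q)_\infty^{n+1}}\sum_{\substack{\lambda\in Q+\omega(\beta)\\(\lambda,H)=\nu-s(\beta)}}u^\lambda q^{(\lambda,\lambda)/2},$$
where each $\lambda\in Q+\omega_j$ occurs for exactly one $\beta\in\mathcal R_j$.

Substitute this in (6.3). The integer $k_l$ there becomes $s(b_l)+(\lambda_l,H)-\nu$, and the factor $\mu(0)^{d_i}$ cancels against (6.7). This proves (3.1) for almost all $(\tau,z)$, and hence for all by continuity. Theorem 3.1 follows. ∎

## 7. Type D: the product formula

Here we apply Proposition 5.2 in the vector representation.

*Proof of Theorem 3.2.* It suffices to treat generic $(u,q)$ with small $x_j$. Let
$$g=\prod_{j=0}^n\varphi_j\begin{pmatrix}A_j&-1\\1&0\end{pmatrix},$$
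and let $y$ be one of the numbers $-u_b^{\pm1}$. By Proposition 5.2 there is an entire periodic $\psi\ne0$ with $\psi=-y\,gS\psi$.

Let $\phi_{\pm b,m}$ be the coefficient of $S\psi$ of weight $\pm\mathbf e_b-m\delta$. Scale the basis so that each $e_j$ has matrix entries $0$ and $1$. The coefficients decay faster than any exponential. Put $y_m=yq^m$, $D_m=\phi_{n-1,m}$ and $U_m=\phi_{-(n-1),m}$.

The pairs $\varphi_0\varphi_1$ and $\varphi_{n-1}\varphi_n$ act on copies of $\mathbb C^2\otimes\mathbb C^2$. Solve the two linear equations for the middle coordinates in each copy. The top diagonal entries of these blocks are then replaced by $\mathsf L(y_m)$ and $\mathsf R(y_m)$, where
$$\mathsf L(y)=\frac{A_0A_1(1+qy^2)+y(A_0^2+qA_1^2)}{1-qy^2},\qquad\mathsf R(y)=\frac{A_{n-1}A_n(1+y^2)+y(A_{n-1}^2+A_n^2)}{1-y^2}.$$
With $2\le a\le n-2$, the remaining equations are
$$\phi_{a+1,m}=-y_m\phi_{a,m},\qquad\phi_{2,m}=-y_mD_{m-1},\qquad\phi_{-(a+1),m}=y_m(\phi_{-a,m}-A_aD_m),$$
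$$\phi_{-2,m}=-y_m\Big(\mathsf L(y_m)D_m+\sum_a(-1)^aA_a\phi_{a,m+1}+(-1)^{n-1}\big(\mathsf R(y_{m+1})D_{m+1}+U_{m+1}\big)\Big).$$
They give $D_m=(-y_m)^{n-2}D_{m-1}$ and
$$\begin{aligned}D_{m-1}U_m-D_mU_{m+1}={}&D_mD_{m+1}\Big(\mathsf R(y_{m+1})+\sum_aA_ay_{m+1}^{a-n+1}\Big)\\&-D_{m-1}D_m\Big(y_m^{n-2}\mathsf L(y_m)+\sum_aA_ay_m^{n-1-a}\Big).\end{aligned}$$

If $D_0=0$, then $U_m=(-y_m)^{n-2}U_{m+1}$, and decay forces $\psi=0$. So $D_0\ne0$. Summing over $m$ shows that
$$F(y)=\sum_{m\in\mathbb Z}y^{(2n-4)m}q^{(n-2)m^2}\Big(\mathsf R(y_m)-y_m^{n-2}\mathsf L(y_m)+\sum_aA_a\big(y_m^{a-n+1}-y_m^{n-1-a}\big)\Big)$$
vanishes at every $y=-u_b^{\pm1}$.

The function $F$ has at most simple poles, at $y^2\in q^{\mathbb Z}$, and $F(qy)=q^{2-n}y^{4-2n}F(y)$. Hence $y^{n-1}F(y)$ divided by the first product in the theorem is an elliptic function without poles. It is therefore constant.

At $y=1$ we have $F\sim(A_{n-1}+A_n)^2/(1-y^2)$. By (K1) and the Jacobi triple product,
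$$(A_{n-1}+A_n)^2=(q)_\infty^{-2}\prod_b\theta(u_b;q)\theta(1/u_b;q).$$
So the constant is $1$.

On $|q|^{1/2}<|y|<1$, the terms containing $\mathsf L$ or $\mathsf R$, and those with $m\ne0$, contain no power $y^{-k}$ with $1\le k\le n-3$. Thus $[y^i]\,y^{n-1}F=A_i$.

At $u=u_*$, the numbers $u_b^{\pm1}$ are all the $(2n-1)$-st roots of unity, with $1$ counted twice. This gives the second formula. ∎

## 8. The modularity criterion

We attach to the series an auxiliary function of two variables that transforms like a modular form. If the series is modular, this function is independent of the second variable. We show that this fails when an indecomposable summand has rank at least two.

### 8.1. Theta series

For $\beta\in\mathcal R_j$ and $\gamma\in\mathcal R_k$ with $\beta+\gamma=\beta_i$, put $r=\sqrt{\kappa d_jd_k/2d_i}\,(s(\beta)-s(\gamma))$. Then $r^2=p(\beta)+p(\gamma)-p(\beta_i)$. Define
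$$\Theta^i_{jk}(\sigma)=\sum_{\beta+\gamma=\beta_i}\varepsilon(\beta,\gamma)\,r\,e(r^2\sigma).$$
The pair is determined by $r$. Moreover $r\ne0$, since distinct roots of equal slope are orthogonal.

For sufficiently divisible $\ell$, the move $(\beta,\gamma)\mapsto(c^{\ell d_k}\beta,c^{-\ell d_j}\gamma)$ preserves the sum and the sign. So $\Theta^i_{jk}=\Theta^i_{kj}$ is a unary theta series of weight $3/2$, hence a cusp form for a congruence subgroup [Sh]. In particular it is $O((\operatorname{Im}\sigma)^{-3/4})$.

Put $\Phi_j(\tau,z)=q^{a_j-d_j(n+1)/24}A_j$ and $\mathsf f_j(\tau)=\Phi_j(\tau,z_*)$. Thus $\mathsf f_j=q^{a_j-d_j(n+1)/24}Z_{M_j}$.

**Lemma 8.1.** *If $d_i>1$, then $\sum_{j,k}\Theta^i_{jk}(\sigma)\mathsf f_j(\tau)\mathsf f_k(\tau)$ is not identically zero.*

*Proof.* The map $-c_+$ preserves each $\mathcal R_j$ and sends $s$ to $\frac12-s$. It changes the signs of both $r$ and $\varepsilon$. So the terms for $r$ and $-r$ are equal, and $\Theta^i_{jk}\ne0$ as soon as its sum is nonempty.

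Let $m$ be the distance from $0$ to $i$ in the tree. Apply $c_-,c_+,c_-,\dots$ to $\alpha_0$, with $m-1$ factors in all. The resulting root $\gamma$ is supported within distance $m-1$ of $0$ and has coefficient $1$ at that distance. So $(\gamma,\alpha_i)=-1$.

According to the parity of $m$, either $(-\gamma,\alpha_i)$ or $(\gamma,-\alpha_i)$ is a pair in $\mathcal R_0\times\mathcal R_i$. Translating by $c$, we find $\beta\in\mathcal R_0$ with $(\beta,\beta_i)=1$. Then $\beta_i-\beta\in\mathcal R$, so $\Theta^i_{0k}\ne0$ for some $k$.

In types $E_7$ and $E_8$, table (2.1) shows that the sums $a_j+a_k$, over unordered pairs with $d_j+d_k=d_i$, are distinct. So the products $\mathsf f_j\mathsf f_k$ are linearly independent.

In types $D_n$ and $E_6$, use $\beta_j=(1-c)\Lambda_j$, where the $\Lambda_j$ are the affine fundamental weights. Since $1-c$ is injective modulo $\delta$, the condition $\Theta^i_{jk}\ne0$ implies $\omega_i\equiv\omega_j+\omega_k$ modulo $Q$. This determines $k$ when $j=0$.

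In $D_n$ this $k$ has $a_k\le\frac12$, while pairs not containing $0$ have exponent sum at least $1$. In $E_6$ the corresponding bounds, multiplied by $24$, are $16<32$ for $d_i=2$ and $31<39$ for $d_i=3$. So the leading term of $\mathsf f_0\mathsf f_k$ cannot cancel. ∎

### 8.2. A transformation law

For $\tau\in\mathbb H$ and $t\in\mathbb C^I$, define $\hat t(\sigma)$ on $\mathbb H$, by induction on $d_i$, through
$$\frac{\partial\hat t_i}{\partial y}=\frac1{2\sqrt y}\sum_{j,k}\Theta^i_{jk}(\sigma)\,\hat t_j\hat t_k,\qquad y=\frac{\sigma+\tau}{2\mathrm i},\qquad\hat t(\mathrm i\infty)=t.\tag{8.1}$$
The map $t\mapsto\hat t(\sigma)$ is a weighted homogeneous polynomial automorphism. Integrating along vertical rays, the bound on $\Theta$ shows that $\hat t$ is bounded and extends continuously to $\operatorname{Im}\sigma=0$. For $t=\Phi(\tau,z)$ write $\hat t=\hat\Phi(\tau,\sigma,z)$.

For $\mathsf m\in\mathrm{SL}(2,\mathbb Z)$ congruent to $1$ modulo $4$, with bottom row $(\mathsf c,\mathsf d)$, let $\jmath$ be the automorphy factor of $\sum q^{m^2}$. Thus $\jmath^2=\mathsf c\tau+\mathsf d$.

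**Lemma 8.2.** *For $\mathsf m\equiv1$ modulo a sufficiently divisible integer,*
$$\hat\Phi_i(\mathsf m\tau,-\mathsf m(-\sigma),z_*)=\jmath^{-1}\hat\Phi_i(\tau,\sigma,z_*).$$

*Proof. Step 1: a flat connection.* For real $s$ and $y\ge\operatorname{Im}\tau$, and for $\beta\in\mathcal R_j$, put
$$G_\beta=\sqrt{2\kappa d_jy}\,\exp\big(-2\pi\kappa d_jy(s-s(\beta))^2\big).$$
Consider the convergent series of loops
$$\mathbf a=\sum_j\sum_{\beta\in\mathcal R_j}\hat t_jG_\beta Y_\beta,\qquad\mathbf b=\sum_j\sum_{\beta\in\mathcal R_j}\hat t_j\frac{s-s(\beta)}{2y}G_\beta Y_\beta .$$
For $\beta\in\mathcal R_j$, $\gamma\in\mathcal R_k$ and $\beta+\gamma\in\mathcal R_i$, we have
$$\partial_yG_\beta=\partial_s\Big(\frac{s-s(\beta)}{2y}G_\beta\Big),\qquad G_\beta G_\gamma=\sqrt{2\kappa yd_jd_k/d_i}\,\exp(-4\pi yr^2)\,G_{\beta+\gamma}.$$
With these identities, (8.1) becomes $\partial_y\mathbf a-\partial_s\mathbf b=[\mathbf a,\mathbf b]$. So there are $U$-valued loops $F(s,y)$ with $F^{-1}dF=\mathbf a\,ds+\mathbf b\,dy$.

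Since $\mathbf b(0,y)$ decays exponentially, we can normalize so that $F(0,y)\to1$ as $y\to\infty$. On $0\le s\le1$ the Gaussians concentrate at $\frac14$ and $\frac34$, and the root vectors of each slope commute. Hence $F(1,y)\to\mathrm{St}(t)$.

The operator $\mathrm{Ad}\,J$ shifts $s$ by $1$ in $\mathbf a$ and $\mathbf b$. Therefore $F(s+1,y)=\mathrm{St}(t)JF(s,y)J^{-1}$.

*Step 2: a change of gauge.* Put $y=\operatorname{Im}\tau$, so that $\sigma=-\bar\tau$. Write $\zeta=x+\tau s$ with $x,s$ real. Replace a section $\psi$ of $P(t)$ by
$$\phi=e(\zeta\xi-\kappa s\zeta H/2)\,F(s,y)^{-1}\psi.$$
By (6.6), the periodicity conditions become
$$\phi(x+k,s+l)=e\big(\kappa(lx-ks-kl)H/2\big)\,e(\xi)^k\,\dot c(0)^l\,\phi(x,s).\tag{8.2}$$
The holomorphic structure becomes the $(0,1)$-part of
$$d+\pi\mathrm i\kappa H(x\,ds-s\,dx)+\sum_j\hat t_j\sqrt{2\kappa d_jy}\ \vartheta_j\,ds,\tag{8.3}$$
where
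$$\vartheta_j=\sum_{\beta\in\mathcal R_j}e\Big(\kappa d_j\big[x(s(\beta)-s/2)-\bar\tau(s-s(\beta))^2/2\big]\Big)E_\beta(0).$$

*Step 3: changing $\tau$.* The map $(\tau,\zeta)\mapsto(\mathsf m\tau,\zeta/\jmath^2)$ acts on $(x,s)$ by a unimodular matrix satisfying the same congruence as $\mathsf m$. The elements $e(\kappa H/2)$, $e(\xi)$ and $\dot c(0)$ have finite order. So (8.2) and the first two terms of (8.3) are unchanged.

The components of $\bar\vartheta_j$ are $e(\kappa d_js\zeta/2)$ times classical theta functions with rational characteristics. Hence $\vartheta_j$ is multiplied by $\bar\jmath$. Since $\bar\partial s=\mathrm i\,d\bar\zeta/2y$, the form $\sqrt y\,\vartheta_j\bar\partial s$ is multiplied by $\jmath$.

Thus the bundle with parameters $(\tau,\hat t)$ corresponds to the one with parameters $(\mathsf m\tau,\jmath^{-1}\hat t)$. Also $P_z$ corresponds to $P_{z/\jmath^2}$. Proposition 5.3 gives, for almost all $(\tau,z)$,
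$$\hat\Phi_i(\mathsf m\tau,-\overline{\mathsf m\tau},z/\jmath^2)=\mu^{d_i}\jmath^{-1}\hat\Phi_i(\tau,-\bar\tau,z).$$
For $i=0$, (K1) and the theta transformation law give $\mu=e(\mathsf c(z,z)/2\jmath^2)$.

The identity extends by continuity to all $(\tau,z)$. It extends by holomorphy from $\sigma=-\bar\tau$ to all $\sigma$. Take $z=(\mathsf c\tau+\mathsf d)z_*$ and apply (K2), which $\hat\Phi$ inherits by homogeneity. The remaining factor is $e(-d_i\mathsf c\mathsf d(z_*,z_*)/2)=1$. ∎

### 8.3. Proof of Theorem 3.4

If all summands have rank one, Corollary 3.3 and (K1) write $Z_{\mathcal F}$, up to a power of $q$, as a product of theta constants and powers of the Dedekind function $\eta$. So it is modular.

Conversely, suppose $Z_{\mathcal F}$ is modular. Up to a power of $q$, it equals $f=\eta^{-\operatorname{rk}(\mathcal F)\chi(S^\circ)}\prod\mathsf f_i^{w_i}$. Here $i$ runs over the vertices attached to all singular points. Define $\hat f(\tau,\sigma)$ by replacing $\mathsf f_i$ with $\hat\Phi_i(\tau,\sigma,z_*)$, leaving factors of type $A$ unchanged. Fix $\tau$ with $f(\tau)\ne0$.

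*Step 1: $\hat f$ is independent of $\sigma$.* Let $\sigma\to\mathsf d/\mathsf c$ vertically in Lemma 8.2, and use the modularity of $f$. For $\mathsf m$ in a finite index subgroup, with $\mathsf c\ne0$, we get
$$\hat f(\tau,\mathsf d/\mathsf c)=\nu(\mathsf m)\,\jmath^{k}\,e(b(\tau-\mathsf m\tau))\,f(\tau).$$
Here $k\in\mathbb Z$ and $b\in\mathbb Q$ are fixed, and $\nu$ takes finitely many values, all of modulus one.

Every real number is a limit of such $\mathsf d/\mathsf c$ with $|\mathsf c|\to\infty$. Boundedness excludes $k>0$. If $k<0$, then $\hat f(\tau,\cdot)$ vanishes on $\mathbb R$, hence everywhere, which is false. So $k=0$ and $|\hat f|=|e(b\tau)f(\tau)|$ on $\mathbb R$. Evaluating at $\mathsf d/\mathsf c$ gives $b=0$.

Now $\hat f(\tau,\cdot)$ takes finitely many values on a dense subset of $\mathbb R$. It is therefore constant.

*Step 2: separating the factors.* Choose a basis $\Theta_\nu$ of the span of all the $\Theta^i_{jk}$. Write (8.1) as
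$$\partial_y\hat t=(2\sqrt y)^{-1}\sum_\nu\Theta_\nu\,V_\nu(\hat t).$$
Each $V_\nu$ is a locally nilpotent derivation of $\mathbb C[t]$, because $V_\nu t_i$ involves only variables with $d_j<d_i$. Let $\mathfrak p$ be the prime ideal of polynomials vanishing on the curve $\sigma\mapsto\hat t(\sigma)=\hat\Phi(\tau,\sigma,z_*)$.

For $g\in\mathfrak p$, differentiation gives $\sum_\nu\Theta_\nu(\sigma)(V_\nu g)(\hat t(\sigma))=0$. Fix $x_0\in\mathbb R$. Replace $\sigma$ by $\mathsf m\sigma$ and cancel the common automorphy factor of the $\Theta_\nu$. Then let $\mathsf m$ vary so that $\mathsf m\sigma\to x_0$ for all $\sigma$. This gives
$$\sum_\nu\Theta_\nu(\sigma)(V_\nu g)(\hat t(x_0))=0\qquad\text{for all }\sigma.$$
So each $(V_\nu g)\circ\hat t$ vanishes on $\mathbb R$, and $V_\nu g\in\mathfrak p$.

The $V_\nu$ therefore act on the domain $\mathbb C[t]/\mathfrak p$. By Step 1, $\prod t_i^{w_i}$ is a nonzero constant there, so $t_i$ is a unit whenever $w_i>0$. A locally nilpotent derivation of a domain of characteristic zero kills units. Hence $V_\nu t_i\in\mathfrak p$.

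Evaluating at $\sigma=\mathrm i\infty$ gives $\sum_{j,k}\Theta^i_{jk}\,\mathsf f_j(\tau)\mathsf f_k(\tau)=0$. This holds for every $\tau$ with $f(\tau)\ne0$. By Lemma 8.1, $d_i=1$ whenever $w_i>0$. ∎

## Summary

The generating series of Euler characteristics of Quot schemes of points is computed for every reflexive sheaf on a surface with simple singularities. An indecomposable local summand of rank $d$ contributes a finite combination of Appell sums over $d$ cosets of the root lattice. For the structure sheaf this is the formula of Gyenge, Némethi and Szendrői. The series is modular precisely when all local summands have rank one.
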